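\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Approximate Euclidean Steiner Trees without Unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ras, Swanepoel and Thomas bounded the relative error in the length of a planar Steiner tree on $n$ terminals, with angles within $\eps<\pi/(n-2)$ of $120$ degrees, by $1/\cos((n-2)\eps/2)-1$.
We give a short proof that uses one linear identity and one projection.
It covers the whole range of $n$ and $\eps$ when the three angles at each Steiner point add up to a full turn, as the original proof assumes.
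Without this assumption, we show that the statement is true for $n\geq6$ and false for $n=3,4,5$.
The same identity gives a short proof of their lower bound, with exponentially fewer terminals, and proves the planar case of a conjecture of Rubinstein, Weng and Wormald.
\end{abstract}

\section{Introduction}
A shortest network joining finitely many points of Euclidean space, the \emph{terminals}, may branch at additional points, the \emph{Steiner points}.
For instance, the corners of an equilateral triangle are best joined through its centre.
As in this example, three edges meet at each Steiner point, at angles of $120$ degrees.
We refer to Gilbert and Pollak \cite{GP} and to Hwang, Richards and Winter \cite{HRW} for the general theory.

A tree found numerically satisfies the angle condition only approximately, and Rubinstein, Weng and Wormald \cite{RWW} asked how much length can be lost in this way.
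The main theorem of Ras, Swanepoel and Thomas \cite{RST} is an upper bound for this loss in the plane.
Their proof, the only one that we know of, unfolds the tree into a polygonal path by repeatedly erecting equilateral triangles, estimates the turns of the path, rearranges it into a convex path, and compares the latter with an enclosing triangle.

We show that none of these constructions is needed.
If each edge vector is multiplied by a suitable sixth root of unity, then the products point in nearly the same direction, and their sum does not depend on where the Steiner points are.
Projecting the sum onto that direction proves the theorem.

Sections~\ref{sec:terms} and~\ref{sec:problem} contain the definitions and earlier work, and Section~\ref{sec:results} the statements.
Section~\ref{sec:large} deals with a configuration that was overlooked in \cite{RST} and occurs only for errors of at least $40$ degrees.
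The short proof is in Section~\ref{sec:small}, which can be read first.
The lower bound is proved in Section~\ref{sec:lower}, and Section~\ref{sec:end} collects some remarks.

\section{Terminology}\label{sec:terms}
A \emph{full Steiner topology} on $n$ terminals is a tree with $n$ leaves, the terminals, whose other vertices, the Steiner points, have degree~$3$.
It has $n-2$ Steiner points.
A \emph{cherry} consists of two edges that join a Steiner point to terminals.

A \emph{full tree} $T$ in $\mathbb R^d$ is obtained by placing the vertices of such a topology in $\mathbb R^d$ and drawing the edges as segments.
As in \cite{RST}, vertices may coincide and edges may cross.
The sum of the edge lengths is $L(T)$.
A \emph{competitor} of $T$ is any full tree obtained by moving the Steiner points of $T$, and $S(T)$ is a shortest competitor.
Competitors may have edges of length~$0$, but a tree whose angles we measure may not.

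The \emph{angle} between two edges at a vertex is the convex one, with measure in $[0,\pi]$.
In the plane, the three edges at a Steiner point also cut the full turn into three \emph{sectors}, whose measures add up to $2\pi$.
These are the three angles, unless one sector exceeds $\pi$.

\section{Formulation of the Problem, Conjectures and Previous Results}\label{sec:problem}
A full tree is \emph{$\eps$-approximate} if every angle at a Steiner point differs from $2\pi/3$ by at most $\eps$.
Following \cite{RWW,RST}, let
\[
F_d(\eps,n)=\sup_T\frac{L(T)}{L(S(T))}-1,
\]
where $T$ ranges over the $\eps$-approximate full trees on $n$ terminals in $\mathbb R^d$.
The next conjecture was made in \cite{RWW} for $d\geq3$, and was extended to $d=2$ and left open in \cite{RST}.

\begin{conjecture}\label{conj}
In each dimension $d\geq 2$, $F_d(\eps,n)=O(\eps)$ as $\eps\to0$, uniformly in $n$.
\end{conjecture}

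The main theorem of \cite[Theorem~4.1]{RST} asserts that, for $n\geq3$ and $0<\eps<\pi/(n-2)$,
\begin{equation}\label{eq:main}
F_2(\eps,n)\leq\frac{1}{\cos\frac{(n-2)\eps}{2}}-1.
\end{equation}
It is complemented by the lower bound $F_2(\eps,2^k+1)>k^2\eps^2/24$ for $k\geq1$ and $0<\eps<1/k^2$ \cite[Theorem~4.3]{RST}.

The proof of \eqref{eq:main} in \cite{RST} takes the three errors at a Steiner point to have sum zero, so that it really concerns sectors.
We therefore call a planar full tree \emph{$\eps$-regular} if every sector differs from $2\pi/3$ by at most $\eps$.
If an $\eps$-approximate tree has sectors $\alpha,\beta,\gamma$ at some Steiner point, with $\gamma>\pi$, then the angles there are $\alpha$, $\beta$ and $\alpha+\beta$.
This forces $2(2\pi/3-\eps)\leq2\pi/3+\eps$, that is, $\eps\geq2\pi/9$.
Hence
\begin{equation}\label{eq:regular}
\text{if $\eps<2\pi/9$, then every planar $\eps$-approximate tree is $\eps$-regular.}
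\end{equation}

The identity that we use is the one behind Maxwell's formula for the length of a tree with exact angles \cite{GP}.
Closest to our argument is the work of Ivanov and Tuzhilin \cite{IT}, who write that formula with sixth roots of unity determined by left and right turns (see also Uteshev and Semenova \cite{US}).
They also express $L(S(T))$ as the maximum of a linear function, which is an instance of the duality for sums of norms \cite{ACCO}.
We apply these ideas to trees with inexact angles.
None of the cited results is assumed in our proofs.

\section{Overview of New Results}\label{sec:results}
Table~\ref{table} lists the bounds proved below.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}\hline
Range & Bound & \\ \hline\hline
$\eps<\pi/(n-2)$ & \eqref{eq:main} for $\eps$-regular trees & Theorem~\ref{thm:main}(i)\\ \hline
$\eps<\pi/(n-2)$, $n\geq6$ & \eqref{eq:main} & Theorem~\ref{thm:main}(ii)\\ \hline
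$\eps<2\pi/9$ & $F_2(\eps,n)\leq2\eps/(1-\eps)$ & Theorem~\ref{thm:uniform}\\ \hline
$\eps<1/k^2$, $n\geq k+2$ & $F_2(\eps,n)>k^2\eps^2/24$ & Theorem~\ref{thm:lower}\\ \hline
$\eps=2\pi/9$ & $F_2(\eps,n)=\Omega(n)$ & Proposition~\ref{prop:fan}\\ \hline
\end{tabular}
\caption{Bounds for the relative error in the plane}\label{table}
\end{table}

Our main purpose is a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $0<\eps<\pi/(n-2)$.
\begin{enumerate}
\item[\textup{(i)}] Every $\eps$-regular tree $T$ on $n$ terminals satisfies
\[
L(S(T))\geq L(T)\cos\frac{(n-2)\eps}{2}.
\]
\item[\textup{(ii)}] Inequality \eqref{eq:main} holds if $\eps<2\pi/9$ or $n\geq6$.
\end{enumerate}
\end{theorem}

Part~(i) is the theorem of \cite{RST} in its whole range, with angles understood as in its original proof.
Part~(ii) gives the literal statement for every $n$ for which it is true: Proposition~\ref{prop:fan} refutes it for $n=3,4,5$.

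A second choice of multipliers in the same proof settles Conjecture~\ref{conj} in the plane.
For small fixed $\eps$, the bound in \cite[Proposition~6.1]{RST} was $2n-4$.

\begin{theorem}\label{thm:uniform}
If $n\geq3$ and $0<\eps<2\pi/9$, then $F_2(\eps,n)\leq2\eps/(1-\eps)$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:small}.
The next one, proved in Section~\ref{sec:lower}, contains the lower bound of \cite{RST} quoted above, since $2^k+1\geq k+2$.

\begin{theorem}\label{thm:lower}
If $k\geq1$ and $n\geq k+2$ are integers and $0<\eps<1/k^2$, then $F_2(\eps,n)>k^2\eps^2/24$.
\end{theorem}

\begin{corollary}
Uniformly for $n\geq3$ and $0<\eps<2\pi/9$, we have $F_2(\eps,n)=\Theta(\min\{n^2\eps^2,\eps\})$.
\end{corollary}

\begin{proof}
For the upper bound, use Theorem~\ref{thm:main} if $n^2\eps\leq1$ and Theorem~\ref{thm:uniform} otherwise.
For the lower bound, use Theorem~\ref{thm:lower} with the largest admissible $k$.
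Either $k=n-2\geq n/3$, or $(k+1)^2\eps\geq1$ and so $k^2\eps\geq1/4$.
\end{proof}

\section{Results for Large $\eps$}\label{sec:large}
This section concerns trees that may have a sector larger than $\pi$.
By \eqref{eq:regular}, such trees affect \eqref{eq:main} only when $n\leq6$.

\begin{proposition}\label{prop:fan}
For all $n\geq3$, $F_2(2\pi/9,n)\geq n/2-2+(n-1)\sin(\pi/18)$.
Moreover, \eqref{eq:main} fails for $\eps=2\pi/9$ and $n=3,4,5$.
\end{proposition}

\begin{proof}
Place $p_0,\dots,p_{n-1}$ around the unit circle, in steps of $20^\circ$.
Let $T$ consist of the path $p_0p_1\dots p_{n-1}$ together with an edge from each of $p_1,\dots,p_{n-2}$ to a terminal of its own at the centre.
The angles at each Steiner point are $80^\circ$, $80^\circ$ and $160^\circ$, so $T$ is $2\pi/9$-approximate, and
\[
L(T)=n-2+2(n-1)\sin10^\circ.
\]
Moving all Steiner points to the centre gives a competitor of length~$2$, which proves the first claim.

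For $n=4$ and $n=5$ the resulting ratios exceed $1.52$ and $2.19$, whereas $1/\cos40^\circ<1.31$ and $1/\cos60^\circ=2$.
For $n=3$, slide the Steiner point towards the centre until its angles are $120^\circ$.
This competitor has length $\cos20^\circ+\sqrt3\sin20^\circ<1.54$, and $L(T)>1.69$.
The ratio exceeds $1.09$, whereas $1/\cos20^\circ<1.07$.
\end{proof}

The counterexamples persist if the radial edges are shortened slightly to make the terminals distinct.
For six terminals, a crude estimate is enough to save \eqref{eq:main}.

\begin{proposition}\label{prop:six}
Inequality \eqref{eq:main} holds for $n=6$ and $2\pi/9\leq\eps<\pi/4$.
\end{proposition}

\begin{proof}
Let $T$ be $\eps$-approximate, with at least four terminals, and let $S$ be a competitor.
Consider a cherry with terminals $t_1,t_2$, which has Steiner point $s$ and length $a$ in $T$, and Steiner point $s'$ and length $b$ in $S$.
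Its angle at $s$ is at least $5\pi/12$.
Projection onto a line perpendicular to the bisector of this angle gives $b\geq|t_1t_2|\geq a\sin(5\pi/24)\geq3a/5$.
By the triangle inequality, $|ss'|\leq(a+b)/2\leq4b/3$.

Delete the cherry from both trees, move $s'$ to $s$, and regard $s$ as a terminal.
Then $L(T)$ drops by at most $5b/3$, and $L(S)$ grows by at most $b/3$.
The tree spanned by the Steiner points has at least two leaves, so we can do this to two disjoint cherries at once.
Their total length in $S$ is at most $L(S)$, so the new tree $T'$ and its competitor $S'$ satisfy
\[
L(T)\leq L(T')+\tfrac53L(S),\qquad L(S')\leq\tfrac43L(S).
\]
If $n=6$, two such rounds reduce both trees to the same single edge.
Therefore $L(T)\leq(\frac53+\frac53\cdot\frac43+\frac{16}{9})L(S)=\frac{17}{3}L(S)$.
Finally, $17/3<18/\pi<1/\sin(\pi/18)\leq1/\cos2\eps$.
\end{proof}

\section{Upper Bounds for Small $\eps$ (Proofs of Theorems~\ref{thm:main} and~\ref{thm:uniform})}\label{sec:small}
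Identify the plane with $\mathbb C$.
Direct the edges of $T$ away from one terminal, and call the edge at that terminal the \emph{root edge}.
If an edge $e$ runs from $p$ to $q$ in $T$, write $z_e(T)=q-p$, and similarly for competitors.
At any Steiner point, $e$ denotes the incoming edge and $f,g$ the outgoing edges.

If complex numbers $c_e$ satisfy $c_e=c_f+c_g$ at every Steiner point, then
\begin{equation}\label{eq:identity}
\sum_e c_ez_e(T)=\sum_e c_ez_e(S)\qquad\text{for every competitor $S$,}
\end{equation}
because moving a Steiner point by a vector $x$ changes the sum by $(c_e-c_f-c_g)x=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\omega=\exp(i\pi/3)$.
At each Steiner point, name the edges so that $e,f,g$ are in anticlockwise order.
Put $c=1$ on the root edge, and continue by the rule
\begin{equation}\label{eq:rule}
c_f=\omega c_e,\qquad c_g=\overline\omega c_e.
\end{equation}
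All these multipliers have modulus~$1$, and \eqref{eq:identity} applies because $\omega+\overline\omega=1$.

Let $\alpha,\beta,\gamma$ be the sectors from $e$ to $f$, from $f$ to $g$, and from $g$ to $e$.
In passing from $e$ to $f$ the direction of travel turns by $\alpha-\pi$, and in passing from $e$ to $g$ by $\pi-\gamma$.
The rule \eqref{eq:rule} adds $\pi/3$ and $-\pi/3$ to these turns.
Starting at the root edge, we can therefore choose real arguments $\theta_e$ of the numbers $c_ez_e(T)$ such that
\begin{equation}\label{eq:theta}
\theta_f-\theta_e=\alpha-\tfrac{2\pi}{3},\qquad
\theta_e-\theta_g=\gamma-\tfrac{2\pi}{3},\qquad\text{and hence}\qquad
\theta_g-\theta_f=\beta-\tfrac{2\pi}{3}.
\end{equation}
Thus the arguments belonging to adjacent edges differ by at most $\eps$.
Any two edges are the ends of a path, and this path passes through at most $n-2$ Steiner points.
So all the $\theta_e$ lie in an interval of length $(n-2)\eps<\pi$.
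Rotate the plane so that this interval is centred at $0$.
Then, for every competitor $S$,
\[
L(T)\cos\frac{(n-2)\eps}{2}
\leq\sum_e|z_e(T)|\cos\theta_e
=\Re\sum_e c_ez_e(T)
=\Re\sum_e c_ez_e(S)
\leq L(S).
\]

(ii) If $\eps<2\pi/9$, apply (i) and \eqref{eq:regular}.
This includes every $n\geq7$, since then $\eps<\pi/5$.
The remaining case is Proposition~\ref{prop:six}.
\end{proof}

In this proof the errors can add up along a path.
If the multipliers need not have modulus~$1$, we can instead halve the inherited error at every Steiner point, as in the familiar unit flow on a binary tree.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $T$ be $\eps$-approximate.
It is $\eps$-regular by \eqref{eq:regular}, and we choose $c_e$ and $\theta_e$ as in \eqref{eq:rule} and \eqref{eq:theta}.
The unit vector along $e$ is $u_e=\overline{c_e}\exp(i\theta_e)$.
At a Steiner point $s$, let $r_s=u_f+u_g-u_e$.
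This expression becomes $0$ if each of $\theta_e,\theta_f,\theta_g$ is replaced by their median $\psi$.
Hence
\[
|r_s|\leq|\theta_e-\psi|+|\theta_f-\psi|+|\theta_g-\psi|\leq\eps,
\]
as the middle sum is the largest difference between two of the three arguments.

Put $w=0$ on the root edge, and continue by $w_f=w_g=(w_e+r_s)/2$.
By induction, $|w_e|\leq\eps$ for every edge.
The numbers $v_e=u_e-w_e$ satisfy $v_f+v_g=v_e$, so \eqref{eq:identity} applies to their conjugates.
For every competitor $S$ we obtain
\[
(1-\eps)L(T)\leq\Re\sum_e\overline{v_e}\,z_e(T)=\Re\sum_e\overline{v_e}\,z_e(S)\leq(1+\eps)L(S).
\]
Since $\eps<2\pi/9<1$, the theorem follows.
\end{proof}

\section{Construction of an $\eps$-Approximate Caterpillar in the Plane}\label{sec:lower}
As in \cite[Section~8]{RST}, we let the error build up steadily with the distance from the root.
We do so along a single path instead of a complete binary tree, and find a good competitor by solving linear equations.

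\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First let $n=k+2$.
Take the topology with edges $e_0,\dots,e_{2k}$ in which $e_{2j-2}$ enters the $j$th Steiner point and $e_{2j-1},e_{2j}$ leave it, for $j=1,\dots,k$.
Put $c=1$ on $e_0$, define the other multipliers by \eqref{eq:rule}, and define $T$ by
\[
c_ez_e(T)=1+iy_e,\qquad\text{where } y_{e_l}=(l-k)\eps/2.
\]
The arguments $\theta_e=\arctan y_e$ of adjacent edges differ by at most $\eps<\pi/3$.
So the sectors are given by \eqref{eq:theta} and are smaller than $\pi$, and $T$ is $\eps$-approximate.

The $y_e$ have sum $0$, and the positive ones have sum $M=k(k+1)\eps/4$.
Let $m_e$ be the sum of $y$ over $e$ and all its descendants.
At a Steiner point $s$, the multipliers $c_f$ and $c_g$ are linearly independent over $\mathbb R$, so there is an $x_s\in\mathbb C$ with
\[
\Im(c_fx_s)=m_f,\qquad \Im(c_gx_s)=m_g,\qquad\text{and hence}\qquad \Im(c_ex_s)=m_f+m_g=m_e-y_e.
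\]
Each of these three values is the sum of $y$ over a set of edges, so it lies in $[-M,M]$.
This confines $x_s$ to a regular hexagon with centre $0$ and inradius $M$.
Therefore
\[
|x_s|\leq\frac{2M}{\sqrt3}<\frac{k+1}{2\sqrt3\,k},
\]
which is less than $1/2$ if $k\geq2$.
If $k=1$, it is less than $1$ and there is only one Steiner point.

Put $x_t=0$ at the terminals, and obtain $S$ by moving every vertex $p$ by $x_p$.
For an edge $e$ from $p$ to $q$ we have $|x_q-x_p|<1$, $\Im(c_ex_p)=m_e$ and $\Im(c_ex_q)=m_e-y_e$.
The last two equations also hold at terminals, because $m_e=0$ on the root edge and $m_e=y_e$ on the other terminal edges.
It follows that
\[
c_ez_e(S)=1+iy_e+c_e(x_q-x_p)
\]
is real and positive.
By \eqref{eq:identity}, $L(S)=\sum_e c_ez_e(S)=\sum_e(1+iy_e)=2k+1$.

Since $1+\sqrt{1+y_e^2}\leq2+|y_e|<2(k+1)/k$, we conclude that
\[
L(T)-L(S)=\sum_e\frac{y_e^2}{1+\sqrt{1+y_e^2}}
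>\frac{k}{2(k+1)}\cdot\frac{k(k+1)(2k+1)\eps^2}{12}
=\frac{k^2\eps^2}{24}L(S).
\]

For larger $n$ we add terminals one at a time, as in \cite[Proposition~5.1]{RST}.
Attach two short segments to a terminal of $T$ so that the three angles there are $2\pi/3$, and attach the same segments to $S$.
Both lengths grow by an arbitrarily small amount, so the strict inequality is preserved.
\end{proof}

\section{Conclusions}\label{sec:end}
\begin{enumerate}
\item Up to a common rotation, the numbers $c_ez_e(T)$ are the edges of the unfolded path of \cite{RST}, and the count of one error for each Steiner point comes from that paper.
The simplification is that the path is never built.
Identity \eqref{eq:identity} replaces the Melzak sequences and Lemmas~7.1 and~7.2 of \cite{RST}.
The local relations \eqref{eq:theta} replace the bookkeeping of turns along the path.
Taking real parts, a classical way to reverse the triangle inequality in a sector (see Wilf \cite{Wilf}), replaces their Lemmas~6.2 and~7.5.

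\item By Theorem~\ref{thm:uniform} and Proposition~\ref{prop:fan}, $F_2(\eps,n)$ is bounded in $n$ exactly when $\eps<2\pi/9$.
For $n\leq5$ we have not determined for which $\eps>2\pi/9$, if any, \eqref{eq:main} extends to trees that are not $\eps$-regular.

\item The proof of Theorem~\ref{thm:uniform} works in $\mathbb R^d$, with inner products, except for the estimate of $r_s$.
In its place we have $|r_s|^2\leq3+6\cos(2\pi/3-\eps)\leq6\eps$, which gives
\[
F_d(\eps,n)\leq\frac{2\sqrt{6\eps}}{1-\sqrt{6\eps}}\qquad(0<\eps<1/6)
\]
for all $d$ and $n$.
This is uniform in $n$, but it does not prove Conjecture~\ref{conj} for $d\geq3$.
\end{enumerate}

\begin{thebibliography}{9}
\bibitem{ACCO} K.~D. Andersen, E.~Christiansen, A.~R. Conn and M.~L. Overton, An efficient primal-dual interior-point method for minimizing a sum of Euclidean norms, \emph{SIAM J. Sci. Comput.} \textbf{22} (2000), 243--262.

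\bibitem{GP} E.~N. Gilbert and H.~O. Pollak, Steiner minimal trees, \emph{SIAM J. Appl. Math.} \textbf{16} (1968), 1--29.

\bibitem{HRW} F.~K. Hwang, D.~S. Richards and P.~Winter, \emph{The Steiner Tree Problem}, North-Holland, Amsterdam, 1992.

\bibitem{IT} A.~O. Ivanov and A.~A. Tuzhilin, The length of a minimal tree with a given topology: generalization of Maxwell formula, arXiv:1101.2117.

\bibitem{RST} C.~Ras, K.~J. Swanepoel and D.~A. Thomas, Approximate Euclidean Steiner trees, \emph{J. Optim. Theory Appl.} \textbf{172} (2017), 845--873. All our references to its contents are to the version arXiv:1605.01172.

\bibitem{RWW} J.~H. Rubinstein, J.~Weng and N.~Wormald, Approximations and lower bounds for the length of minimal Euclidean Steiner trees, \emph{J. Global Optim.} \textbf{35} (2006), 573--592.

\bibitem{US} A.~Yu. Uteshev and E.~A. Semenova, Length of a full Steiner tree as a function of terminal coordinates, arXiv:2102.03303.

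\bibitem{Wilf} H.~S. Wilf, Some applications of the inequality of arithmetic and geometric means to polynomial equations, \emph{Proc. Amer. Math. Soc.} \textbf{14} (1963), 263--265.
\end{thebibliography}

\end{document}
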